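# Lazy Unfolding of Stratified Terminologies: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Description Logic reasoners save a great deal of search by expanding a definition only at those elements where the defined name, or its negation, has been asserted. Horrocks and Tobies showed that this technique, lazy unfolding, is correct for all stratified terminologies, including cyclic ones. Their proof builds a model through a sequence of fixed point constructions. We obtain the same theorem, for the same logics and for domains of any size, from a single maximality argument. The asserted literals are extended as far as is safe, and everything that remains open is made false. The result is already a model, because a lowest violated definition would allow a further safe extension. The correctness of the absorption procedure of the FaCT system follows from the same argument.

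## 1 MOTIVATION

A tableau algorithm for a Description Logic (DL) labels the elements of a structure with concepts that they are to satisfy. It can enforce a definition $A \doteq D$ by adding $A \leftrightarrow D$ to every label, but this creates non-deterministic choices at every element. *Lazy unfolding* [BFH+94] adds $D$ only where it finds $A$, and $\neg D$ only where it finds $\neg A$. *Absorption* [Hor98] rewrites a terminology so that more of its axioms can be treated in this way.

The difficulty lies with the elements that are labelled with neither $A$ nor $\neg A$. The algorithm never examines the definition there, and $A \doteq \neg A$ shows that there may be no way to satisfy it. Horrocks and Tobies [HT00] gave a framework for this question that is independent of the particular logic. Their most general result, Theorem 5.2 of that paper, states that lazy unfolding is correct for *stratified* terminologies.

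The only proof of this theorem known to us is theirs. For each stratum it defines an operator on a product of powerset lattices, truncated from above and below so as to respect the labels. Tarski's theorem [Tar55] then yields a sequence of interpretations. One induction shows that these respect the labels. A second shows that they satisfy the definitions, by verifying that the truncation has no effect at the fixed point.

In this paper we enlarge the set of asserted literals instead, and read off one interpretation at the end. We maintain a single property: *wherever a name has been decided, its definition holds, however the open questions are settled*. Lazy unfolding establishes this property, and no later decision can spoil an earlier one. The operators, the fixed point theorem, the sequence of interpretations and both inductions are replaced by the choice of a maximal set and one extension step. The only outside result used is Zorn's lemma, and Section 5 shows that it too can be avoided.

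Arguments by maximal partial assignments have a long history in other fields. Kripke [Kri75] obtains maximal partial truth predicates from Zorn's lemma, and also considers evaluation over all total extensions. Kunen [Kun89] extends three-valued models of completed logic programs to two-valued ones, under conditions on the signs of dependencies. The property above is, in the language of Boolean networks, that of being a *trap space* [KBS15]. Trinh et al. use trap spaces to show that the regular models of Datalog$^\neg$ programs without odd cycles are two-valued [TBSF25], and apply Zorn's lemma to the trap spaces of arbitrary normal programs just as we do below [TSFB26]. We rely on none of these results. What we contribute is the observation that lazy unfolding produces such a partial assignment, together with an extension step that handles stratification and monotone recursion at once.

## 2 PRELIMINARIES

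We begin by recalling the framework of [HT00], to which we add no assumptions.

**Definition 2.1 (Description Logic).** A DL $\mathsf L$ is a set of concepts over infinite sets $\mathsf{NC}$ of concept names and $\mathsf{NR}$ of role names, closed under boolean operations and sub-concepts. An *interpretation* $\mathcal I$ has a non-empty domain, on which it interprets concept names by subsets and role names by binary relations. The logic specifies an isomorphism-closed class $\mathsf{Int}(\mathsf L)$ of interpretations, membership of which does not depend on how concept names are interpreted. Each $\mathcal I \in \mathsf{Int}(\mathsf L)$ gives every concept $C$ an extension $C^{\mathcal I}$, subject to two conditions:

- **(I1)** the boolean operators have their usual meaning;
- **(I2)** $C^{\mathcal I}$ is unaffected by the interpretation of concept and role names that do not occur in $C$.

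From now on, *name* means concept name. A *literal* is a name or a negated name.

**Definition 2.2 (TBox).** A *TBox* $\mathcal T$ is a finite set of axioms $C \sqsubseteq D$ and $C \doteq D$. Such an axiom *holds at* $x$ in $\mathcal I$ if $x \in (C \to D)^{\mathcal I}$ or $x \in (C \leftrightarrow D)^{\mathcal I}$, respectively. A *model* of $\mathcal T$ is an $\mathcal I \in \mathsf{Int}(\mathsf L)$ in which all axioms of $\mathcal T$ hold at all elements. TBoxes with the same models are *equivalent*. A name is *defined* in $\mathcal T$ if it is the left-hand side of an axiom of $\mathcal T$.

The structures that reasoning algorithms produce are captured by the next notion.

**Definition 2.3 (Witness).** Let $\mathcal W$ consist of a non-empty domain $\Delta$, an interpretation of the role names on $\Delta$, and a label $\mathcal L(x) \subseteq \mathsf L$ for each $x \in \Delta$. An interpretation *stems* from $\mathcal W$ if it has this domain and these roles and, for each $x$, makes all literals in $\mathcal L(x)$ true at $x$. We call $\mathcal W$ a *witness* for a concept $C$ if

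- **(W1)** $C$ belongs to some label,
- **(W2)** some $\mathcal I \in \mathsf{Int}(\mathsf L)$ stems from $\mathcal W$, and
- **(W3)** every such $\mathcal I$ has $x \in D^{\mathcal I}$ whenever $D \in \mathcal L(x)$.

A witness is *admissible* w.r.t. $\mathcal T$ if some model of $\mathcal T$ stems from it.

**Definition 2.4 (Absorption).** An *absorption* of $\mathcal T$ is a pair of TBoxes $(\mathcal T_u, \mathcal T_g)$ whose union is equivalent to $\mathcal T$, where each axiom of $\mathcal T_u$ has the form $\ell \sqsubseteq D$ for a literal $\ell$. A witness is *unfolded* if, for every element $x$,

- $\ell \in \mathcal L(x)$ implies $D \in \mathcal L(x)$, for each $\ell \sqsubseteq D$ in $\mathcal T_u$, and
- $\mathcal L(x)$ contains $C \to D$ for each $C \sqsubseteq D$ in $\mathcal T_g$, and $C \leftrightarrow D$ for each $C \doteq D$ in $\mathcal T_g$.

The absorption is *correct* if all unfolded witnesses are admissible w.r.t. $\mathcal T$.

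A concept $D$ is *monotone* in a name $B$ if, in any interpretation from $\mathsf{Int}(\mathsf L)$, enlarging the extension of $B$ alone removes no element from the extension of $D$. Note that this is a semantic condition.

**Definition 2.5 (Stratified TBox).** Let $\mathcal T$ consist of definitions $A \doteq D$ whose left-hand sides are distinct names. Given a partition of $\mathcal T$ into $\mathcal T_1, \dots, \mathcal T_k$, let the *rank* $r(A)$ be $i$ if $A$ is defined in $\mathcal T_i$, and $0$ if $A$ is not defined in $\mathcal T$. We call $\mathcal T$ *stratified* if the partition can be chosen so that, for each $A \doteq D$ in $\mathcal T$,

- all names in $D$ have rank at most $r(A)$, and
- $D$ is monotone in each name of rank $r(A)$.

## 3 ABSORPTIONS OF STRATIFIED TBOXES

For a set $\mathcal T$ of definitions, lazy unfolding is described by the TBox
$$U(\mathcal T) = \{\, A \sqsubseteq D,\ \neg A \sqsubseteq \neg D \mid A \doteq D \in \mathcal T \,\}.$$
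Our aim is the following result, which is Theorem 5.2 of [HT00].

**Theorem 3.1.** *If $\mathcal T$ is stratified, then $(U(\mathcal T), \emptyset)$ is a correct absorption of $\mathcal T$.*

Fix a stratified TBox $\mathcal T$ and a witness $\mathcal W$. We consider only interpretations that have the domain and roles of $\mathcal W$. By (W2) and Definition 2.1, all of them belong to $\mathsf{Int}(\mathsf L)$. An *assertion* $x{:}\ell$ consists of an element $x$ and a literal $\ell$, and $\mathcal I$ *satisfies* it if $x \in \ell^{\mathcal I}$. A *clash* is a pair $x{:}A$, $x{:}\neg A$.

**Definition 3.2 (Safe Set).** A clash-free set $S$ of assertions is *safe* if, whenever $S$ contains $x{:}A$ or $x{:}\neg A$, the definition of $A$ (if there is one) holds at $x$ in every interpretation satisfying $S$.

**Lemma 3.3.** *Every safe set is satisfied by some model of $\mathcal T$.*

*Proof.* The union of a chain of safe sets is safe: any clash or assertion in the union lies in one member, and an interpretation satisfying the union satisfies that member. By Zorn's lemma, it therefore suffices to consider a maximal safe set $S$. Define $\mathcal I$ by
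$$B^{\mathcal I} = \{\, y \mid y{:}B \in S \,\} \qquad (B \in \mathsf{NC}).$$
As $S$ is clash-free, $\mathcal I$ satisfies $S$. We claim that $\mathcal I$ is a model of $\mathcal T$.

If not, choose a definition $A \doteq D$ that fails in $\mathcal I$ at some $x$, with $r(A)$ as small as possible. By safety, $S$ contains neither $x{:}A$ nor $x{:}\neg A$. Hence $x \notin A^{\mathcal I}$, and so $x \in D^{\mathcal I}$. We now assert $A$ at $x$ and freeze all lower ranks:
$$S' = S \,\cup\, \{\, x{:}A \,\} \,\cup\, \{\, y{:}\neg B \mid r(B) < r(A),\ y \notin B^{\mathcal I} \,\}.$$
This set is clash-free and strictly larger than $S$. To see that it is safe, let $\mathcal J$ satisfy $S'$. Then
$$B^{\mathcal I} \subseteq B^{\mathcal J} \text{ for every name } B, \text{ with equality if } r(B) < r(A). \tag{$*$}$$
We check the three parts of $S'$.

1. The assertions in $S$ meet the requirement because $S$ is safe and $\mathcal J$ satisfies $S$.
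2. By $(*)$, the only names in $D$ that can change from $\mathcal I$ to $\mathcal J$ are the finitely many of rank $r(A)$. They can only grow, and $D$ is monotone in each. With (I2) this gives $x \in D^{\mathcal I} \subseteq D^{\mathcal J}$. Since also $x \in A^{\mathcal J}$, the definition of $A$ holds at $x$ in $\mathcal J$.
3. A definition of a name $B$ with $r(B) < r(A)$ holds everywhere in $\mathcal I$, by the choice of $A$. By $(*)$, $\mathcal J$ agrees with $\mathcal I$ on all names in this definition, so by (I2) it holds everywhere in $\mathcal J$.

Thus $S'$ is safe, contrary to the maximality of $S$. ∎

*Proof of Theorem 3.1.* By (I1), $U(\mathcal T)$ is equivalent to $\mathcal T$. Let $\mathcal W$ be an unfolded witness, and put
$$S_{\mathcal W} = \{\, x{:}\ell \mid \ell \text{ is a literal in } \mathcal L(x) \,\}.$$
The interpretations satisfying $S_{\mathcal W}$ are those that stem from $\mathcal W$, so $S_{\mathcal W}$ is clash-free by (W2). Let $A \doteq D \in \mathcal T$. A label containing $A$ also contains $D$, and a label containing $\neg A$ also contains $\neg D$. In both cases, by (W3), the definition holds at that element in every interpretation stemming from $\mathcal W$. So $S_{\mathcal W}$ is safe, and Lemma 3.3 gives a model of $\mathcal T$ that stems from $\mathcal W$. ∎

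A small example shows why the lower ranks are frozen. Take $B \doteq B$ at rank 1 and $A \doteq \neg B$ at rank 2, over a single element $x$. If both names are empty, the second definition fails. The set $\{x{:}A\}$ is not safe, since $x$ might still be put into $B$, but $\{x{:}A,\ x{:}\neg B\}$ is.

## 4 APPLICATION TO FaCT

Realistic terminologies contain inclusions and general axioms as well as definitions. These need no new construction: we only start Lemma 3.3 from a slightly larger set.

**Theorem 4.1.** *Let $\mathcal T$ be stratified, let $\mathcal T_{\mathrm{inc}}$ be a TBox of axioms $B \sqsubseteq E$ in which $B$ is a name not defined in $\mathcal T$, and let $\mathcal T_g$ be any TBox. Then $(U(\mathcal T) \cup \mathcal T_{\mathrm{inc}},\ \mathcal T_g)$ is a correct absorption of $\mathcal T \cup \mathcal T_{\mathrm{inc}} \cup \mathcal T_g$.*

*Proof.* Equivalence again follows from (I1). Let $\mathcal W$ be an unfolded witness. As above, $S_{\mathcal W}$ is safe for $\mathcal T$. Add $y{:}\neg B$ whenever $r(B) = 0$ and $B \notin \mathcal L(y)$. This creates no clash, and the set stays safe because these names have no definition in $\mathcal T$. Let $\mathcal I$ be a model of $\mathcal T$ satisfying the enlarged set; it stems from $\mathcal W$.

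If $B \sqsubseteq E \in \mathcal T_{\mathrm{inc}}$ and $y \in B^{\mathcal I}$, then $B \in \mathcal L(y)$. Hence $E \in \mathcal L(y)$, and $y \in E^{\mathcal I}$ by (W3). The concepts expressing the axioms of $\mathcal T_g$ belong to every label, so these axioms also hold by (W3). ∎

A set of definitions of distinct names is *primitive* if no name depends on itself, directly or through other definitions. Such a TBox is stratified: give each definition a stratum of its own, above those on which it depends. Monotonicity then holds by (I2). Theorem 3.1 thus includes the result for primitive TBoxes, which is proved separately in [HT00, Theorem 3.4].

The FaCT procedure, as described in [HT00, Section 4], has two phases.

1. The input axioms are sorted into three initially empty TBoxes. An inclusion goes to $\mathcal T_{\mathrm{inc}}$ if its left-hand side is a name not defined in $\mathcal T$. An equation goes to $\mathcal T$ if its left-hand side is a name defined in neither $\mathcal T$ nor $\mathcal T_{\mathrm{inc}}$, and $\mathcal T$ remains primitive. All other axioms go to $\mathcal T_g$, with equations split into two inclusions.
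2. Each $C \sqsubseteq D$ in $\mathcal T_g$ is visited once and read as the clause $\{\neg C, D\}$. If the clause contains $\neg B$ for a name $B$ not defined in $\mathcal T$, it moves to $\mathcal T_{\mathrm{inc}}$ as $B \sqsubseteq E$, where $E$ is the disjunction of its other members. Otherwise it is rewritten and tried again. The rewrites apply De Morgan's law to a negated conjunction, split a disjunction into its disjuncts, or expand a literal by a definition from $\mathcal T$. When none applies, the clause stays in $\mathcal T_g$.

**Theorem 4.2** ([HT00, Theorem 4.1])**.** *On every input TBox this procedure terminates, and $(U(\mathcal T) \cup \mathcal T_{\mathrm{inc}},\ \mathcal T_g)$ is a correct absorption of the input.*

*Proof.* Axioms are only ever replaced by equivalent ones, and every step preserves the hypotheses of Theorem 4.1. For termination, assign weights to concepts by
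$$w(\neg C) = w(C), \qquad w(C \sqcup D) = 1 + w(C) + w(D), \qquad w(C \sqcap D) = 2 + w(C) + w(D),$$
with $w(A) = 1 + w(D)$ for $A \doteq D \in \mathcal T$, and weight $0$ in all other cases. This is well defined because $\mathcal T$ is primitive. Each rewrite lowers the total weight of the clause. ∎

## 5 DISPENSING WITH CHOICE

We have seen that lazy unfolding is correct because it yields a safe set, and a safe set can be enlarged until it describes a model. Zorn's lemma is the quickest way to express this. The proof in [HT00] does not need the axiom of choice, however, and so we point out that ours does not depend on it either. The set $S$ in Lemma 3.3 can instead be obtained by taking a union, a device familiar from [Tar55].

Call a set of assertions *$i$-complete* if it contains $y{:}B$ or $y{:}\neg B$ for every element $y$ and every name $B$ of rank less than $i$. Given a safe set $S_0$, take the largest $i \le k$ for which it has an $i$-complete safe superset $S_1$; the value $i = 0$ always qualifies. Let $S$ be the union of all safe sets that arise from $S_1$ by adding zero or more unnegated assertions. These sets all have the same negated assertions, so $S$ is clash-free. It is then safe for the same reason as the union of a chain.

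Now suppose that the interpretation read off from $S$ is not a model. The proof of Lemma 3.3 gives a name $A$, an element $x$ with neither $x{:}A$ nor $x{:}\neg A$ in $S$, and a safe set $S'$. Since $S$ is $i$-complete, $r(A) \ge i$. If $r(A) > i$, then $S'$, being $r(A)$-complete, contradicts the choice of $i$. If $r(A) = i$, then $S' = S \cup \{x{:}A\}$ is one of the sets whose union is $S$, which contradicts $x{:}A \notin S$. Hence Lemma 3.3, and with it all the results above, holds without the axiom of choice.
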